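\documentclass[a4paper]{amsart}
\usepackage{times,mathrsfs,amsmath,amssymb}

\newcommand{\G}{G_{r,n}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\n}{\mathbf n}
\newcommand{\SComp}{\Lambda^\pm_n}
\DeclareMathOperator{\Sol}{\mathsf{Sol}}
\renewcommand{\theenumi}{\alph{enumi}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\begin{document}

\title[The product formula for cyclotomic Solomon algebras]
{A short proof of the product formula for cyclotomic Solomon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathas and Orellana constructed a descent algebra for each complex
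reflection group of type $G(r,1,n)$ and found its structure constants. We
give a short proof of their product formula and basis theorem, starting
from the definitions and quoting no earlier result. The formula comes from
a single bijection, which is checked by following the signs of simple roots
in a small combinatorial root system. The powers of~$r$ in the formula
arise by collecting equal summands.
\end{abstract}
\maketitle

\section{Introduction}

Solomon~\cite{Solomon} discovered that, in the group ring of a finite
Coxeter group, the sums of the shortest coset representatives of the
parabolic subgroups multiply by the same rule as the corresponding
permutation characters. Mathas and Orellana~\cite{MO} found a version of
this rule for the complex reflection group $\G$ of type $G(r,1,n)$. They
consider reflection subgroups $G_\mu$ indexed by the signed compositions
of~$n$, and the sum $E_\mu$ of the elements which are shortest in their
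right $G_\mu$--coset. Their main theorem~\cite[Theorem~6.7]{MO} is the
formula
$$E_\mu E_\nu=\sum_{d\in\D_{\mu^+\nu^+}}
   |T_{(-\mu)\cap d(-\nu)}|\,E_{\mu\cap d\nu},$$
whose notation we recall below. Together with the linear independence of
the~$E_\mu$, it shows that these elements form a basis of an algebra of
rank $2\cdot3^{n-1}$, the \textbf{cyclotomic Solomon algebra}. We give a
simpler proof of both results, for all $r\ge2$ and over any commutative
ring.

The proof in~\cite{MO} factors $E_\mu$ into a colour part and a permutation
part. It moves the colour parts through the product and combines the
permutation parts by means of three coset identities of Bergeron, Bergeron,
Howlett and Taylor~\cite{BBHT}. Other routes go through the multiplication
rule for the algebras of Mantaci and Reutenauer~\cite{MR}. Baumann and
Hohlweg~\cite{BH} deduce that rule from a splitting formula in a bialgebra;
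see also~\cite{NT}. The shortest treatment that we know is due to
Hsiao~\cite{Hsiao}, who follows Bidigare~\cite{Bidigare} and
Brown~\cite{Brown}. He builds a semigroup of coloured ordered set
partitions, multiplies the invariants of its algebra by counting matrices,
and maps these invariants anti-homomorphically to the group algebra. To
reach the formula above from his theorem one can take the colours in a
monoid $\{1,f\}$ with $f^2=f$, send $f$ to the averaging idempotent of the
cyclic group of order~$r$, clear denominators, and translate matrices into
double cosets as in~\cite{vW}. One must also identify the shortest coset
representatives.

Our proof needs no coset identities, auxiliary algebras, tableaux or
matrices, and it does not assume Solomon's theorem for the symmetric group.
We let $\G$ act on a set of `roots' in which colours and inversions are on
the same footing. The subgroup $G_\nu$ preserves the signs of the roots
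outside a subset $\Phi_\nu$, and its shortest coset representatives
preserve the signs of the roots inside~$\Phi_\nu$. These two facts show at
once that each left coset of $G_\nu$ contributes to $E_\mu E_\nu$ either
nothing or exactly one~$E_\sigma$.

For Coxeter groups this way of comparing signs is classical. It is the
root-theoretic form of the projections used by Tits~\cite{Tits} in his
appendix to Solomon's paper. Combinatorial root systems for $\G$ go back to
Bremke and Malle~\cite{BM}, who work with a different length function.
Colours are already treated like descents in the description of the coset
representatives in \cite[\S4]{MO}, although this is not used there to
compute products. Enlarged descent sets in Coxeter groups are studied
in~\cite{BonH}. Our contribution is a choice of roots for which the
classical argument works in~$\G$ itself.

Section~2 introduces the roots. Sections~3 and~4 establish the two sign
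properties. Along the way they reprove the few facts from~\cite{MO} about
lengths, intersections and cosets that we need, so that nothing is quoted.
Section~5 contains the product formula, Theorem~\ref{main}, and the basis
theorem, Corollary~\ref{basis}.

\section{Roots for the groups of type $G(r,1,n)$}

Throughout, $n\ge1$ and $r\ge2$ are integers, $\n=\{1,\dots,n\}$ and
$\zeta=\exp(2\pi\sqrt{-1}/r)$. A \textbf{letter} is a complex number
$i\zeta^a$ with $i\in\n$ and $0\le a<r$, and $a$ is its \textbf{colour}.
The group $\G$ consists of the permutations $g$ of the letters, acting on
the right, such that $(z\zeta)^g=z^g\zeta$ for every letter~$z$. Each $g$
is determined by its \textbf{word} $1^g\,2^g\cdots n^g$.

The elements which preserve colours form the symmetric group $\Sym_n$, and
those which preserve moduli form a normal subgroup~$T$. Every element of
$\G$ is uniquely a product $td$, where $t\in T$ records the colours in its
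word and $d\in\Sym_n$ records the moduli. Let $s_i\in\Sym_n$ exchange $i$
and $i+1$, and let $t_i\in T$ multiply $i$ by $\zeta$ and fix the rest
of~$\n$. Replacing $g$ by $s_ig$ exchanges the letters in positions $i$ and
$i+1$ of its word, and replacing $g$ by $t_ig$ multiplies the letter in
position~$i$ by~$\zeta$.

As in~\cite{MO}, the \textbf{length} $\ell(g)$ is the least number of
factors needed to write $g$ as a product of elements of
$\Pi=\{t_1,\dots,t_n,s_1,\dots,s_{n-1}\}$.

\begin{Defn}
A \textbf{root} is either a letter or an ordered pair $(i,j)$ of distinct
elements of~$\n$. The group $\G$ acts on the letters as above and on the
pairs by $(i,j)^g=(|i^g|,|j^g|)$. The \textbf{positive} roots are the
letters of colour~$0$ and the pairs $(i,j)$ with $i<j$. All other roots are
\textbf{negative}. The \textbf{simple} roots are $\rho_{t_i}=i$ and
$\rho_{s_i}=(i,i+1)$.
\end{Defn}

We say that $g$ is \textbf{positive on} a set $X$ of roots if $\rho^g$ is
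positive for every $\rho\in X$.

\begin{Lemma}\label{length}
Suppose that $s\in\Pi$, $g\in\G$ and $\rho_s^g$ is negative. Then
$\ell(s^{-1}g)<\ell(g)$.
\end{Lemma}

\begin{proof}
Let $L(g)$ be the sum of the colours in the word of $g$ plus the number of
pairs $i<j$ with $|i^g|>|j^g|$. The effect of the generators on words shows
that $L(sg)\le L(g)+1$ for all $s\in\Pi$, and that $L(s^{-1}g)=L(g)-1$ when
$\rho_s^g$ is negative. The first fact gives $L\le\ell$. Every $g\ne1$
makes some simple root negative, so the second gives $\ell\le L$ by
induction on~$L$. Hence $\ell=L$, and the Lemma follows.
\end{proof}

\section{Reflection subgroups and their roots}

Let $\SComp$ be the set of \textbf{signed compositions} of $n$, that is,
sequences $\mu=(\mu_1,\dots,\mu_k)$ of non-zero integers whose absolute
values add up to~$n$. Write $-\mu=(-\mu_1,\dots,-\mu_k)$ and
$\mu^+=(|\mu_1|,\dots,|\mu_k|)$. We view $\mu$ as a division of $\n$ into
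consecutive intervals of sizes $|\mu_1|,\dots,|\mu_k|$, called
\textbf{blocks}, where the $j$th block carries the sign of~$\mu_j$.

\begin{Defn}\label{subgroups}
Suppose that $\mu\in\SComp$. Let $\Phi_\mu$ consist of the pairs whose two
entries lie in the same block of $\mu$ and the letters whose modulus lies
in a positive block. Let $\Delta_\mu$ be the set of simple roots
in~$\Phi_\mu$. The \textbf{reflection subgroup} $G_\mu$ is generated by
$\{s\in\Pi:\rho_s\in\Delta_\mu\}$, and $T_\mu=T\cap G_\mu$.
\end{Defn}

These are the subgroups $G_\mu$ and $T_\mu$ of~\cite{MO}. The generators of
$G_\mu$ permute each block arbitrarily and recolour the positive blocks
arbitrarily. Therefore,
\begin{equation}\label{members}
\parbox{0.8\textwidth}{$g\in G_\mu$ if and only if, for each block $A$
of~$\mu$, the element $g$ permutes the letters with modulus in~$A$, and
preserves their colours when $A$ is negative.}
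\end{equation}
Since $r\ge2$, the blocks and their signs can be recovered from $G_\mu$.
They can also be recovered from~$\Delta_\mu$. Here is the first sign
property.

\begin{Lemma}\label{outside}
Suppose that $\mu\in\SComp$ and $u\in G_\mu$. Then $u$ maps $\Phi_\mu$ to
itself and preserves the sign of every root outside~$\Phi_\mu$.
\end{Lemma}

\begin{proof}
By (\ref{members}), $u$ keeps every modulus in its block, so it maps
$\Phi_\mu$ to itself. As the blocks are intervals, $u$ preserves the order
of two numbers in different blocks. It also preserves colours in the
negative blocks.
\end{proof}

Let $\D_{\mu^+}$ be the set of $d\in\Sym_n$ which are increasing on each
block of~$\mu$, and put
$\D_{\mu^+\nu^+}=\D_{\mu^+}\cap\D_{\nu^+}^{-1}$. These are the usual sets
of shortest coset and double coset representatives for Young subgroups.

\begin{Lemma}\label{intersection}
Suppose that $\mu,\nu\in\SComp$ and $d\in\D_{\mu^+}$. There is a unique
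signed composition $\mu\cap d\nu$ such that
$G_{\mu\cap d\nu}=G_\mu\cap dG_\nu d^{-1}$. Moreover,
$$\Delta_{\mu\cap d\nu}=\{\rho\in\Delta_\mu:\rho^d\in\Phi_\nu\}.$$
\end{Lemma}

\begin{proof}
Let $A$ be a block of $\mu$ and $B$ a block of~$\nu$. Since $d$ is
increasing on $A$, the set $\{i\in A:i^d\in B\}$ is an interval. Take the
non-empty sets of this form as the blocks of $\mu\cap d\nu$, and call such
a block positive exactly when $A$ and $B$ are both positive. The formula
for $\Delta_{\mu\cap d\nu}$ now holds by Definition~\ref{subgroups}. The
formula for $G_{\mu\cap d\nu}$ follows from~(\ref{members}), which also
describes $dG_\nu d^{-1}$ once each block $B$ is replaced by
$\{i:i^d\in B\}$. Uniqueness holds because a reflection subgroup determines
its signed composition.
\end{proof}

\section{Shortest coset representatives}

For $\mu\in\SComp$ let $\E_\mu$ be the set of $y\in\G$ which have minimal
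length in the coset $G_\mu y$. Part~(b) of the next result is the second
sign property.

\begin{Prop}\label{cosets}
Suppose that $\mu\in\SComp$.
\begin{enumerate}
\item Each right coset of $G_\mu$ contains exactly one element of $\E_\mu$,
and
$$\E_\mu=\{y\in\G:y\text{ is positive on }\Delta_\mu\}
        =T_{-\mu}\D_{\mu^+}.$$
\item Every $y\in\E_\mu$ preserves the sign of every root in~$\Phi_\mu$.
\end{enumerate}
\end{Prop}

\begin{proof}
An element $y$ is positive on $\Delta_\mu$ exactly when, in its word, the
moduli increase along each block of positions and the letters in the
positive blocks have colour~$0$. These elements form the set
$T_{-\mu}\D_{\mu^+}$, and they preserve signs on~$\Phi_\mu$.

The words in a coset $G_\mu g$ are obtained from the word of $g$ by
permuting the letters within each block of positions and recolouring those
in the positive blocks. So exactly one element of the coset is positive
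on~$\Delta_\mu$. By Lemma~\ref{length}, any other element can be shortened
without leaving the coset. Hence this one is the unique shortest element.
\end{proof}

By part~(a), and its image under inversion, multiplication gives bijections
\begin{equation}\label{factor}
G_\mu\times\E_\mu\longrightarrow\G
\qquad\text{and}\qquad
\E_\mu^{-1}\times G_\mu\longrightarrow\G.
\end{equation}

\section{The product formula}

Let $R$ be a commutative ring with identity. For $\mu\in\SComp$ set
$E_\mu=\sum_{y\in\E_\mu}y\in R\G$, and let $\Sol(\G)$ be the subalgebra of
$R\G$ which these elements generate. The following Proposition is the heart
of the proof.

\begin{Prop}\label{key}
Suppose that $\mu,\nu\in\SComp$, $e\in\E_\nu^{-1}$, $u\in G_\nu$ and
$y\in\E_\nu$. Write $e=td$ with $t\in T$ and $d\in\Sym_n$. Then
$$eu\in\E_\mu\quad\Longleftrightarrow\quad
  e\in\E_\mu\ \text{ and }\ euy\in\E_{\mu\cap d\nu}.$$
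\end{Prop}

Note that $e\in\E_\mu$ implies $d\in\D_{\mu^+}$, so that $\mu\cap d\nu$ is
defined where it is needed.

\begin{proof}
Let $X=\{\rho\in\Delta_\mu:\rho^e\in\Phi_\nu\}$ and
$Y=\Delta_\mu\setminus X$. By Lemma~\ref{outside} and
Proposition~\ref{cosets}(b):
\begin{itemize}
\item if $\rho\in Y$, then $\rho^{eu}$ has the same sign as $\rho^e$;
\item if $\rho\in X$, then $\rho^{eu}\in\Phi_\nu$, so $\rho^{eu}$ has the
same sign as $\rho^{euy}$.
\end{itemize}
Thus $eu\in\E_\mu$ if and only if $e$ is positive on $Y$ and $euy$ is
positive on~$X$.

Now $e$ is always positive on $X$, because $e^{-1}\in\E_\nu$ preserves
signs on $\Phi_\nu$ and sends $\rho^e$ to the positive root~$\rho$. So the
first condition says that $e\in\E_\mu$. When this holds,
$X=\Delta_{\mu\cap d\nu}$ by Lemma~\ref{intersection}, since $\rho^e$ and
$\rho^d$ differ at most in colour and membership of $\Phi_\nu$ does not
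depend on colour. So the second condition says that
$euy\in\E_{\mu\cap d\nu}$.
\end{proof}

\begin{Thm}[Mathas and Orellana {\cite[Theorem~6.7]{MO}}]\label{main}
Suppose that $\mu,\nu\in\SComp$. Then
$$E_\mu E_\nu=\sum_{td\in\E_\mu\cap\E_\nu^{-1}}E_{\mu\cap d\nu}
 =\sum_{d\in\D_{\mu^+\nu^+}}|T_{(-\mu)\cap d(-\nu)}|\,E_{\mu\cap d\nu},$$
where $t\in T$ and $d\in\Sym_n$ in the first sum. Moreover,
$|T_{(-\mu)\cap d(-\nu)}|=r^{m(d)}$, where $m(d)$ counts the $i\in\n$ such
that $i$ is in a negative block of $\mu$ and $i^d$ is in a negative block
of~$\nu$.
\end{Thm}

\begin{proof}
Expand $E_\mu E_\nu$ as the sum of the products $xy$ with $x\in\E_\mu$ and
$y\in\E_\nu$. By~(\ref{factor}), each $x$ is uniquely $eu$ with
$e=td\in\E_\nu^{-1}$ and $u\in G_\nu$. For fixed $e$, the product $euy$
runs once through $\G$ as $(u,y)$ runs through $G_\nu\times\E_\nu$, again
by~(\ref{factor}). So Proposition~\ref{key} says that the terms belonging
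to $e$ add up to $E_{\mu\cap d\nu}$ if $e\in\E_\mu$, and that there are no
such terms otherwise. This is the first equality.

It remains to collect equal summands. By Proposition~\ref{cosets}(a), both
$td\in\E_\mu$ and $(td)^{-1}=(d^{-1}t^{-1}d)\,d^{-1}\in\E_\nu$ hold if and
only if $d\in\D_{\mu^+\nu^+}$ and
$$t\in T_{-\mu}\cap dT_{-\nu}d^{-1}=T_{(-\mu)\cap d(-\nu)}.$$
This group is generated by the $t_i$ for which $i$ is counted by $m(d)$, so
its order is~$r^{m(d)}$.
\end{proof}

\begin{Cor}[Mathas and Orellana {\cite[Corollary~6.8]{MO}}]\label{basis}
The algebra $\Sol(\G)$ is a free $R$--module of rank $2\cdot3^{n-1}$, with
basis $\{E_\mu:\mu\in\SComp\}$.
\end{Cor}

\begin{proof}
The $E_\mu$ span $\Sol(\G)$ by Theorem~\ref{main}, and $E_{(n)}=1$. Given
$\mu$, form a word by writing $1,\dots,n$ into the blocks of positions,
taking the blocks from last to first and filling each from left to right.
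Give colour~$1$ to the letters in the negative blocks and colour~$0$ to the
others. The resulting element $g_\mu$ makes a simple root positive exactly
when that root lies in~$\Delta_\mu$. Hence $g_\mu\in\E_\nu$ if and only if
$\Delta_\nu\subseteq\Delta_\mu$.

Suppose that $a_\nu\in R$, for $\nu\in\SComp$, are not all zero. Among the
$\mu$ with $a_\mu\ne0$ choose one with $\Delta_\mu$ minimal under
inclusion. The coefficient of $g_\mu$ in $\sum_\nu a_\nu E_\nu$ is then
$a_\mu\ne0$, so the $E_\nu$ are linearly independent.

Finally, $|\SComp|=2\cdot3^{n-1}$, since the first block has one of two
signs and each of $2,\dots,n$ either continues a block or starts a new
block of either sign.
\end{proof}

\begin{Example}
Let $\mu=(-1,2)$ and $\nu=(-2,1)$. The elements of $\D_{\mu^+\nu^+}$ have
words $123$ and $312$. The first gives $\mu\cap d\nu=(-1,-1,1)$ and
$m(d)=1$, and the second gives $\mu\cap d\nu=(-1,-2)$ and $m(d)=0$.
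Therefore,
$$E_{(-1,2)}E_{(-2,1)}=rE_{(-1,-1,1)}+E_{(-1,-2)}.$$
Counting group elements on both sides gives
$3r\cdot3r^2=r\cdot6r^2+3r^3$.
\end{Example}

\begin{Remark}
If all parts of $\mu$ and $\nu$ are positive, then Theorem~\ref{main} is
Solomon's formula for~$\Sym_n$. In general, the first sum in the Theorem
has the same shape as Solomon's, but its summands cannot be indexed by the
subgroups $G_\mu\cap eG_\nu e^{-1}$. For example, if $\mu=\nu=(-2)$ and
$e=t_1$, then this intersection is trivial, whereas $e$ contributes
$E_{(-2)}$ to the product. This is why the pairs in our root system carry
no colours: the set $X$ in the proof of Proposition~\ref{key} then depends
only on the permutation part of~$e$.
\end{Remark}

\end{document}
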